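\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Covers branched over hyperplanes]{The generalized Hodge conjecture for covers branched over hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a toroidal resolution of a finite cover of projective space branched over $m$ hyperplanes. Arapura proved the generalized Hodge conjecture for $X$ when the cover is $y^d=\ell_1\cdots\ell_m$, the branch divisor has normal crossings, and $m=d$ is prime. Our first theorem proves it for all $d$ and $m$, as soon as one of the hyperplanes is very general. Together with the recent proof of the Hodge conjecture for CM abelian varieties, the method gives the conjecture for every cover branched over a very general arrangement. The second theorem removes the normal crossing hypothesis when $m=d$ is prime. The last section treats powers of $X$.
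\end{abstract}
\maketitle

Let $\ell_1,\ldots,\ell_m$ be linear forms defining a normal crossing divisor $D\subset\PP^n$, let $Y\to\PP^n$ be a finite cover branched over $D$, and let $X\to Y$ be a toroidal resolution. We take $n\ge2$ and $m\ge n+2$, since otherwise $Y$ is a curve or a toric variety. The basic example is
\begin{equation}\label{eq:cyclic}
y^d=\ell_1\cdots\ell_m,\qquad d\mid m .
\end{equation}
Arapura \cite[theorem 3.2]{arapura} proved Grothendieck's generalized Hodge conjecture \cite{groth} for this example when $m=d$ and $d$ is prime.

Our first theorem (theorem~\ref{thm:main}) allows all values of $d$, $m$ and $n$. The forms $\ell_1,\ldots,\ell_{m-1}$ can be any forms in general position, and only $\ell_m$ has to be very general. If the whole arrangement is very general, then the conjecture holds for \emph{every} cover $Y$, with no condition on its group or its ramification. In particular it holds for a very general complete intersection of any number of diagonal hypersurfaces of the same degree. The statement about arbitrary covers relies on OpenAI's recent theorem on CM abelian varieties \cite{oai1}. Some such input is needed, because Fermat varieties are among the covers. The statement about \eqref{eq:cyclic} does not use it.

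In Arapura's case the nontrivial part of the cohomology has no sub Hodge structure of smaller level, so nothing has to be constructed. In general this fails. For each divisor $e>1$ of $d$, the cohomology of \eqref{eq:cyclic} in degree $n$ has a summand of Hodge coniveau $\max(0,n+1-m+m/e)$, and we must find a subvariety of that codimension which supports it. We do this for every arrangement in general position, by transporting a subvariety of a Fermat variety through the Gale dual arrangement. A monodromy argument then shows that there are no other sub Hodge structures to account for when $\ell_m$ is very general.

The complete intersections that we work with were studied by Terasoma \cite{terasoma}, and the duality is a geometric form of one found by Gelfand and Graev \cite{gg} for hypergeometric functions. The closest earlier work is the preprint \cite{oai2}. It constructs the same Gale correspondence, shows that it is nondegenerate, and deduces the ordinary Hodge conjecture for all powers of a very general diagonal complete intersection of at most two equations, which is the range $m\le n+3$. Our use of the correspondence is to control coniveau, and this needs no bound on $m$.

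The second theorem (theorem~\ref{thm:prime}) goes in another direction. When $m=d$ is prime, Arapura's conclusion holds for every essential arrangement, however singular. In the final section we prove the Hodge conjecture for all powers of $X$, when $Y$ is given by \eqref{eq:cyclic} with $d$ an odd prime, $m$ arbitrary and $\ell_m$ very general.

One would like the first theorem with no genericity assumption at all. We do not prove this. Even for $m=d$, it would imply the generalized Hodge conjecture for all hyperelliptic Jacobians (remark~\ref{rem:hyper}). What we obtain for every arrangement in general position is the coniveau statement above, and the ordinary Hodge conjecture in the ranges of corollary~\ref{cor:HC}.

\section{Preliminaries on Kummer covers}

Varieties are complex, and cohomology has rational coefficients unless others are shown. A property holds at a very general point if it holds outside a countable union of proper subvarieties. For $T$ smooth and projective, $N^cH^i(T)$ is the space of classes supported in codimension at least $c$. For a polarizable Hodge structure $H$, let $M^cH$ be the largest rational sub Hodge structure lying in $F^c$. The generalized Hodge conjecture for $H\subseteq H^i(T)$ says that $M^cH\subseteq N^cH^i(T)$ for all $c$. The ordinary Hodge conjecture is the case $i=2c$. We need the following facts.
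\begin{enumerate}
\item[(C1)] An algebraic correspondence which raises degrees by $2k$ maps $N^c$ into $N^{c+k}$ \cite{ak}.
\item[(C2)] Suppose that $H$ lies in the sum of the images of some $H_\nu$ under algebraic correspondences. If the generalized (or ordinary) Hodge conjecture holds for each $H_\nu$, then it holds for $H$. This follows from (C1), since $M^c$ is exact by semisimplicity.
\item[(CM)] The generalized Hodge conjecture holds for abelian varieties of CM type \cite{oai1}. See \cite{milne} for an account of the ordinary conjecture, and \cite{hazama} for the passage to the generalized one.
\end{enumerate}
Since (CM) is so recent, we say explicitly where it is used.

Call a subspace $W\subset\C^m$ of dimension $n+1\le m-1$ \emph{general} if any $n+1$ of the coordinates are independent on it. The image of $(\ell_1,\ldots,\ell_m)$ is such a subspace, and we identify $\PP^n$ with $\PP(W)$. Write $D_i=\{\ell_i=0\}$ and $n'=m-n-2$. For $d\ge2$, the Kummer cover
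$$Z=Z(W)=\{[z]\in\PP^{m-1}\mid (z_1^d,\ldots,z_m^d)\in W\}\stackrel{\pi}{\longrightarrow}\PP(W)$$
is a smooth complete intersection of $n'+1$ diagonal hypersurfaces. It is Galois with group $G=\mu_d^m/\mu_d$, and it is transverse to all coordinate subspaces. The nonempty strata $Z_I=Z\cap\{z_i=0,\ i\in I\}$ are the Kummer covers of the induced arrangements on $D_I=\bigcap_{i\in I}D_i$. We allow $I=\emptyset$.

A character of $G$ is a vector $a\in(\Z/d)^m$ with $\sum a_i=0$. The invariant cohomology $H^*(Z)^G=H^*(\PP^n)$ is algebraic. By weak Lefschetz, nontrivial characters occur only in degree $n$. For $a\ne0$, let $H_a\subset H^n(Z,\C)$ be the eigenspace. Let $H_{[a]}$ be the rational Hodge structure whose complexification is the sum of the $H_{ta}$ with $t\in(\Z/d)^*$. These eigenspaces are permuted transitively by Galois conjugation of the coefficients. Hence:
\begin{enumerate}
\item[(C3)] The complexification of a nonzero $G$-stable rational subspace of $H_{[a]}$ meets every $H_{ta}$ nontrivially.
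\end{enumerate}

Call $a$ \emph{full} if no $a_i$ is zero. It is enough to study full characters, for the following reason. Let $S$ be the support of $a\neq0$. If $|S|\ge n+2$, then forgetting the coordinates outside $S$ is a quotient map from $Z$ to the Kummer cover of the smaller arrangement, and it identifies the two spaces $H_{[a]}$. If $|S|\le n+1$, then $H_a=0$, because the Kummer cover of $n+1$ hyperplanes is $\PP^n$.

Write $\langle x\rangle$ for the fractional part of $x$. For full $a$, put
$$|a|=\sum_i\langle a_i/d\rangle,\qquad \kappa(a)=\min_{t\in(\Z/d)^*}|ta|-1,\qquad c(a)=\max(0,\kappa(a)-n').$$

\begin{lemma}\label{lemma:hodge}
If $a$ is full and $r=|a|$, then for $p+q=n$
$$\dim H_a^{p,q}=\binom{m-r-1}{p}\binom{r-1}{q}.$$
\end{lemma}

\begin{proof}
This is known, cf.\ \cite[\S2.3]{xu}, and we recall the calculation. The $a$-eigensheaf of $\pi_*\OO_Z$ is $\OO(-r)$. So $H_a^{p,q}=H^q(\Omega^p_{\PP^n}(\log D)(-r))$ by \cite[lemma 3.16]{ev}, and this vanishes unless $p+q=n$. The residue filtration and Hirzebruch's formula give, exactly as in \cite[lemmas 3.7, 3.8]{arapura},
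$$\sum_{n,p}\chi(\Omega_{\PP^n}^p(\log D)(-r))\,y^pz^n=(1+yz)^{m-r-1}(1-z)^{r-1}.\qedhere$$
\end{proof}

Thus $H_a^{n-q,q}\neq0$ exactly when
\begin{equation}\label{eq:range}
\max(0,r-1-n')\le q\le\min(n,r-1).
\end{equation}

\begin{cor}\label{cor:hodge}
The largest $c$ with $M^cH_{[a]}=H_{[a]}$ is $c(a)$. Moreover $M^{\kappa(a)+1}H_{[a]}=0$.
\end{cor}

\begin{proof}
The first statement follows from \eqref{eq:range} and Hodge symmetry. For the second, choose $t$ with $|ta|=\kappa(a)+1$. All types in $H_{ta}$ have $q\le\kappa(a)$, while all types in $M^{\kappa(a)+1}$ have $q>\kappa(a)$. Now apply (C3).
\end{proof}

The second statement is the argument of Shioda \cite{shioda} on which \cite{arapura} rests. Arapura's case is the one where $\kappa(a)=0$.

By a cover branched over $D$, we mean a finite surjective map $Y\to\PP^n$ from a connected normal variety which is \'etale over $\PP^n-D$. For $n\ge2$, the group $\pi_1(\PP^n-D)$ is abelian and is generated by meridians \cite{hattori}. Therefore $Y=Z/K$ for some $d$ and some $K\subseteq G$. In example \eqref{eq:cyclic}, the characters trivial on $K$ are the vectors $(t,\ldots,t)$.

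Let $X\to Y$ be a toroidal resolution \cite{kkms}. We use only two of its properties. It is smooth and projective, and locally on $Y$ it is the normalized blow up of an ideal generated by functions that are invertible away from the preimage of $D$.

\begin{prop}\label{prop:strata}
$H^*(X)$ is spanned by the images of the spaces $H^*(Z_I)^K$ under algebraic correspondences.
\end{prop}

\begin{proof}
The local generators of the ideal pull back to units times monomials in the $z_i$. By compactness we need only finitely many monomials, and these define torus invariant divisors $A_1,\ldots,A_k$ on $\PP^{m-1}$. By \cite{goward}, all of the ideals $\OO(-A_i)+\OO(-A_j)$ become invertible after a sequence of blow ups, each centred at the intersection of two torus invariant prime divisors. Let $\tilde Z$ be the preimage of $Z$. By transversality, it is obtained from $Z$ by successively blowing up intersections of two boundary divisors, and $G$ acts at each stage.

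At any point of $\tilde Z$, the monomials are totally ordered by divisibility. So the ideal becomes invertible, and we get a surjective $K$-invariant morphism $f:\tilde Z\to X$. Then $f_*$ maps $H^*(\tilde Z)^K$ onto $H^*(X)$.

At each stage, call an intersection of boundary divisors a stratum, including the whole variety. A stratum after a blow up is either the blow up of an old stratum along an old stratum, or a projective bundle over an old stratum. The blow up and projective bundle formulas are given by $G$-equivariant correspondences. By induction, $H^*(\tilde Z)$ is spanned by equivariant images of the $H^*(Z_I)$. Taking $K$-invariants finishes the proof.
\end{proof}

\section{Gale duality and coniveau}

In this section $n\ge1$ and $a$ is full. Fix $\ell_1,\ldots,\ell_{m-1}$ in general position, and let $B$ be the set of linear forms $\ell=\ell_m$ for which $W$ is general. The varieties $Z(W)$ form a smooth projective family over $B$, and the spaces $H_a$ form a local system $\HH_a$. When all of the forms move, the next lemma is a case of the irreducibility of nonresonant hypergeometric systems \cite{gkz}. A standard use of the Fourier transform shows that one moving form is enough.

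\begin{lemma}\label{lemma:irr}
The local system $\HH_a$ on $B$ is irreducible.
\end{lemma}

\begin{proof}
Let $E=\C^{n+1}$, and let $j:E^\circ\to E$ be the complement of $\ell_1\cdots\ell_{m-1}=0$. The equations $z_i^d=\ell_i(x)$, for $i<m$, define an \'etale cover of $E^\circ$ with group $\mu_d^{m-1}\cong G$. Let $\LL$ be the rank one local system on $E^\circ$ given by its $a$-eigensheaf. The monodromy of $\LL$ is nontrivial around each hyperplane. It is also nontrivial along each $\C^*$-orbit, because $a_m\neq0$.

The hyperplanes cross normally away from the origin, so $Rj_*\LL$ has zero stalks at the nonzero boundary points. Its stalk at the origin is $R\Gamma(E^\circ,\LL)$, which vanishes because of the monodromy along the orbits. Therefore $P=j_!\LL[n+1]=Rj_*\LL[n+1]$ is a simple monodromic perverse sheaf.

The Fourier--Sato transform $P^\wedge$ is the direct image with compact supports, to $E^*$, of the pullback of $P$ to $\{(x,\ell)\mid \operatorname{Re}\ell(x)\le0\}$. The functor $P\mapsto P^\wedge[n+1]$ is an equivalence between the categories of monodromic perverse sheaves on $E$ and $E^*$ \cite[3.7.9, 10.3.18]{ks}. So $P^\wedge[n+1]$ is simple, and it suffices to show that $P^\wedge|_B\cong\HH_a$.

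The closed subset $\{\ell(x)=0\}$ contributes nothing to $P^\wedge$, since it is a union of $\C^*$-orbits. Its complement is the product of $\{\ell(x)=-1\}$ with $\{t\in\C^*\mid\operatorname{Re}t\ge0\}\cong\R\times[0,1]$. The second factor only shifts degrees by one. Fix $\eta$ with $\eta^d=-1$. Over $E^\circ\cap\{\ell=-1\}$, the map $z\mapsto[z_1:\cdots:z_{m-1}:\eta]$ identifies our cover with $Z-\pi^{-1}D$, and it does so in families over $B$. Since $a$ is full, $H_c^*(Z-\pi^{-1}D,\C)_a$ is $H_a$, placed in degree $n$. Hence $P^\wedge|_B\cong\HH_a$.
\end{proof}

The orthogonal complement $W^\perp\subset\C^m$ for the form $\sum x_iy_i$ is again general. Let $Z'=Z(W^\perp)$, which has dimension $n'$. Let $F\subset\PP^{m-1}$ be the Fermat variety $\sum u_i^d=0$. It is the Kummer cover with $n=m-2$, and we denote its spaces $H_a$ and $H_{[a]}$ by $J_a$ and $J_{[a]}$. By lemma~\ref{lemma:hodge}, $J_a$ is a line.

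A point of $Z$ has at most $n$ zero coordinates, and a point of $Z'$ has at most $n'$. So there is a morphism
$$\mu:Z\times Z'\to F,\qquad (z,z')\mapsto[z_1z_1':\cdots:z_mz_m'].$$
It is finite because $\mu^*\OO(1)$ is ample, and it is surjective because both sides have dimension $m-2$. With $p,q$ the projections to $Z$ and $Z'$, define
$$\Phi:H^{m-2}(F)\otimes H^{n'}(Z')\to H^n(Z),\qquad u\otimes v\mapsto p_*(\mu^*u\cup q^*v).$$
This is induced by an algebraic correspondence. The first half of the next proposition is proved in \cite{oai2} by specializing to curves. It also follows quickly from lemma~\ref{lemma:irr}.

\begin{prop}\label{prop:gale}
For every general $W$, we have $H_{[a]}\subseteq\Phi(J_{[a]}\otimes H^{n'}(Z'))$. If $J_{[a]}\subseteq N^kH^{m-2}(F)$, then $H_{[a]}\subseteq N^{k-n'}H^n(Z)$.
\end{prop}

\begin{proof}
The map $\mu$ is equivariant for the multiplication $G\times G\to G$, and $\mu^*$ is injective. So $\mu^*J_a$ is a nonzero line in $H_a\otimes H^{n'}(Z',\C)_a$. By Poincar\'e duality on $Z'$, the space $\Phi(J_a\otimes H^{n'}(Z',\C))$ is a nonzero subspace of $H_a$. As $\ell_m$ varies, $\mu$ varies in a family with constant target. These subspaces therefore form a sub local system of $\HH_a$, which must be all of $\HH_a$. The same applies to each $ta$.

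Now suppose that $J_{[a]}$ is supported on a closed set $T$ of codimension at least $k$. Then $H_{[a]}$ is supported on $p(\mu^{-1}T)$. Since $\mu$ is finite, this has dimension at most $n+n'-k$.
\end{proof}

\begin{lemma}\label{lemma:fermat}\leavevmode
\begin{enumerate}
\item[(a)] If the entries of $a$ can be partitioned into $k$ nonempty blocks, each with sum zero, then $J_{[a]}\subseteq N^{k-1}$.
\item[(b)] By {\rm(CM)}, $J_{[a]}\subseteq N^{\kappa(a)}$ for every full $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the inductive structure of Fermat varieties. If $a$ is the juxtaposition of full characters $a'$ and $a''$, then $J_a$ is the image of $J_{a'}\otimes J_{a''}$ under an algebraic correspondence which raises degrees by $2$ \cite[theorem II]{shioda}. So (a) follows from (C1) by induction on $k$.

By \cite{sk}, $H^*(F)$ is spanned by the images under correspondences of the cohomology of powers of the Jacobian of the Fermat curve. This Jacobian has CM type. So the generalized Hodge conjecture holds for $F$, by (CM) and (C2). Corollary~\ref{cor:hodge}, applied to $F$, gives $M^{\kappa(a)}J_{[a]}=J_{[a]}$, and (b) follows.
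\end{proof}

\begin{thm}\label{thm:coniveau}
For every general $W$ and every full $a$,
$$H_{[a]}\subseteq N^{c(a)}H^n(Z).$$
That is, the geometric coniveau of $H_{[a]}$ equals its Hodge coniveau. If the entries of $a$ are all equal, the proof does not use {\rm(CM)}.
\end{thm}

\begin{proof}
Combine proposition~\ref{prop:gale} with lemma~\ref{lemma:fermat}(b). If $a=(t,\ldots,t)$, where $t$ has order $e$, then $e\mid m$ and $\kappa(a)=m/e-1$. The entries split into $m/e$ blocks of length $e$, so lemma~\ref{lemma:fermat}(a) is enough.
\end{proof}

The next corollary is the coniveau that Grothendieck's conjecture predicts for a complete intersection. It is also independent of (CM).

\begin{cor}
Let $k=m-n-1$ be the number of equations of $Z\subset\PP^{m-1}$. For every general $W$, the primitive cohomology of $Z$ lies in $N^{\lceil m/d\rceil-k}H^n(Z)$.
\end{cor}

\begin{proof}
Let $a\ne0$ have support of size $s\ge n+2$. Any $d$ elements of $\Z/d$ contain a nonempty subfamily with sum zero. So the nonzero entries of $a$ split into at least $\lceil s/d\rceil$ blocks with sum zero. By lemma~\ref{lemma:fermat}(a) and proposition~\ref{prop:gale}, $H_{[a]}$ has coniveau at least $\lceil s/d\rceil-s+n+1$. This bound is smallest for $s=m$.
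\end{proof}

\section{The generalized Hodge conjecture}

We come to the main result.

\begin{thm}\label{thm:main}
Let $X$ be a toroidal resolution of a cover $Y\to\PP^n$ branched over $\ell_1\cdots\ell_m=0$. The generalized Hodge conjecture holds for $X$ in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ is given by $y^d=\ell_1\cdots\ell_m$ for any $d$ dividing $m$, the forms $\ell_1,\ldots,\ell_{m-1}$ are any forms in general position, and $\ell_m$ is very general.
\item[(b)] $Y$ is any cover totally ramified along $D_m$, and the forms are as in {\rm(a)}.
\item[(c)] $Y$ is any cover, and $(\ell_1,\ldots,\ell_m)$ is very general.
\end{enumerate}
Cases {\rm(b)} and {\rm(c)} use {\rm(CM)}. Case {\rm(a)} does not.
\end{thm}

Taking $Y=Z$ in (c) gives the following.

\begin{cor}
The generalized Hodge conjecture holds for a very general complete intersection of diagonal hypersurfaces of a common degree, in every degree, dimension and codimension.
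\end{cor}

One more lemma is needed before the proof.

\begin{lemma}\label{lemma:generic}
Let $a$ be full. Suppose that $W$ varies in a family of general subspaces over a smooth connected variety, on which every $\HH_{ta}$ with $t\in(\Z/d)^*$ is irreducible. Then $M^cH_{[a]}=0$ for all $c>c(a)$ at a very general point.
\end{lemma}

\begin{proof}
At a very general point, every endomorphism of the Hodge structure $H_{[a]}$ remains a morphism of Hodge structures under parallel transport along any path \cite{cdk}. Apply this to a projector onto $M^cH_{[a]}$. Along any path its image remains a sub Hodge structure, and the Hodge numbers of the image stay constant by continuity. Taking the path to be a loop, we see that $M^cH_{[a]}$ is monodromy invariant. It is also $G$-stable. If it were nonzero, its complexification would meet every $H_{ta}$ by (C3), and so would contain every $H_{ta}$ by irreducibility. For $c>c(a)$ this contradicts corollary~\ref{cor:hodge}.
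\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Write $Y=Z/K$. By proposition~\ref{prop:strata} and (C2), we must prove the conjecture for each $H^*(Z_I)^K$. We can ignore strata of dimension zero, and the $G$-invariant classes are algebraic. What remains is the part of $H^*(Z_I)$ belonging to the conjugates of a character $a\ne0$ which is trivial on $K$. The support $S$ of such a character is disjoint from $I$. This part is either zero, or it is the space $H_{[a]}$ of a full character for the arrangement that the $\ell_i$, $i\in S$, induce on $D_I$.

Choose $j\in S$, and let only $\ell_j$ move. Restriction of linear forms to $D_I$ is a linear surjection. So the set of admissible $\ell_j$ is a dense Zariski open subset of the product of an affine space with the base $B$ of lemma~\ref{lemma:irr} for the induced arrangement. Its fundamental group therefore surjects onto $\pi_1(B)$, and every $\HH_{ta}$ is irreducible on it. In cases (a) and (b) the inertia group of $D_m$ is all of $G/K$, so $a_m\neq0$ and we may take $j=m$. In case (c), the $\HH_{ta}$ are a fortiori irreducible on the space of all arrangements in general position.

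Thus lemma~\ref{lemma:generic} applies in every case. There are only countably many triples $(d,I,a)$, so at a very general point $M^cH_{[a]}=0$ for all of them and all $c>c(a)$. For $c\le c(a)$, theorem~\ref{thm:coniveau} gives $H_{[a]}\subseteq N^c$. In case (a) the only characters involved are $(t,\ldots,t)$, with $I=\emptyset$, so (CM) is not needed.
\end{proof}

For the ordinary conjecture, there are ranges in which no genericity is required.

\begin{cor}\label{cor:HC}
Let $D$ be any arrangement in general position. The Hodge conjecture holds for $X$ in the following cases.
\begin{enumerate}
\item[(a)] $Y$ is given by \eqref{eq:cyclic}, and either $m\le n+4$, or $2m\le pn$ where $p$ is the least prime factor of $d$.
\item[(b)] $Y$ is any cover and $m\le n+3$. This case uses {\rm(CM)}.
\end{enumerate}
\end{cor}

\begin{proof}
As before, it suffices to treat the spaces $H_{[a]}$. In (a), we may assume that $n\ge4$ is even and that $a=(t,\ldots,t)$, with $t$ of order $e\ge p$. By corollary~\ref{cor:hodge}, $H_{[a]}$ has no nonzero Hodge classes if $m/e\le n/2$. This holds if $2m\le pn$. It also holds if $m\le n+4$ and $e\ge3$, because then the integer $m/e$ is less than $n/2+1$. If $e=2$, then $J_{[a]}$ is spanned by an algebraic class $u$, by lemma~\ref{lemma:fermat}(a). So $H_{[a]}$ lies in the image of the correspondence $\Phi(u\otimes-)$. Since $\dim Z'\le2$, we conclude by (C2) and the Lefschetz $(1,1)$ theorem.

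In (b), every full character that arises has $n'\le1$. By proposition~\ref{prop:gale}, \cite{sk} and (C2), it suffices to treat Hodge classes in $H^i(A)\otimes H^{n'}(Z')$, with $A$ a CM abelian variety. For $n'=0$ this is (CM). For $n'=1$, such a class is a morphism from a twist of $H^i(A)^*$ to $H^1(Z')$. Its image has a commutative Mumford--Tate group, so it is $H^1(A')$ for a CM quotient $A'$ of the Jacobian of $Z'$. The class is then pulled back from $A\times A'$, where (CM) applies.
\end{proof}

\begin{remark}\label{rem:hyper}
Let $C$ be a hyperelliptic curve with $m$ branch points. These give $m$ hyperplanes in general position in $\mathrm{Sym}^n\PP^1=\PP^n$. The double cover branched over them is a quotient of $C^n$, and its anti-invariant cohomology is $\wedge^nH^1(C)=H^n(\mathrm{Jac}\,C)$ \cite[\S2.3]{sxz}. This double cover is also a quotient of \eqref{eq:cyclic} with $d=m$. So by {\rm(C2)}, simply deleting the word ``prime'' from the generalized Hodge conjecture in Arapura's theorem would give that conjecture for every hyperelliptic Jacobian. As far as we know, this is open.
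\end{remark}

\section{Arbitrary arrangements of prime degree}

Now let $d$ be prime, and let $\ell_1,\ldots,\ell_d$ be any nonzero linear forms with no common zero in $\PP^n$. We allow repetitions. Let $\sigma:R\to\PP^n$ be the wonderful model \cite{dp}, obtained by blowing up the intersections of the hyperplanes in order of increasing dimension. The reduced preimage $\Delta$ of the arrangement has simple normal crossings. Let $Y$ be the normalization of $R$ in the function field of $y^d=\ell_1\cdots\ell_d$, and let $X\to Y$ be a toroidal resolution.

\begin{thm}\label{thm:prime}
Every irreducible sub Hodge structure of $H^r(X)$ of level less than $r$ is spanned by an algebraic class. In particular, $X$ satisfies the generalized Hodge conjecture.
\end{thm}

The explicit Hodge numbers used in \cite{arapura} are not available here. We replace them by a vanishing statement. Put $L=\sigma^*\OO(1)$.

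\begin{lemma}\label{lemma:van}
Let $(R,\Delta)$ be a log resolution of a nonempty arrangement in $\PP^n$, which is an isomorphism over the complement $V$. Then $H^q(\Omega_R^p(\log\Delta)\otimes L^{-1})=0$ for all $q$ and all $p<n$.
\end{lemma}

\begin{proof}
For $p=0$, this is the cohomology of $\OO_{\PP^n}(-1)$. For $0<p<n$ we use induction on $n$. Let $R'$ be the preimage of a general hyperplane, and put $\Delta'=\Delta\cap R'$ and $V'=V\cap R'$. By Bertini, $(R',\Delta')$ is a log resolution of the induced arrangement.

By Brieskorn \cite{brieskorn}, the rings $H^*(V,\C)$ and $H^*(V',\C)$ are generated by logarithmic derivatives of ratios of the linear forms. So $H^q(\Omega_R^p(\log\Delta))$ is zero for $q>0$ and is $H^p(V,\C)$ for $q=0$, and likewise on $R'$. It also follows that $H^p(V)\to H^p(V')$ is surjective. This map is injective by the Lefschetz theorem, since $p<n$. Hence the kernel $\mathcal K$ of the surjection $\Omega_R^p(\log\Delta)\to\Omega_{R'}^p(\log\Delta')$ has no cohomology. There is an exact sequence
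$$0\to\Omega_R^p(\log\Delta)\otimes L^{-1}\to\mathcal K\to\Omega_{R'}^{p-1}(\log\Delta')\otimes L^{-1}\to0 .$$
The last term has no cohomology by induction, so neither does the first.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:prime}]
The multiplicity of the pulled back branch divisor along a component of $\Delta$ is the number of forms which vanish on the corresponding linear subspace. It lies strictly between $0$ and $d$. So $Y\to R$ is totally ramified along $\Delta$. The variety $R$ and the intersections of components of $\Delta$ are products of wonderful models \cite{dp}, so their cohomology is algebraic. In this situation \cite[corollary 1.3, proposition 3.6]{arapura} give
$$H^r(X)=H^r_{nt}(Y)\oplus A^r,$$
where $A^r$ is spanned by algebraic classes and $H^r_{nt}(Y)$ is the part on which $\mu_d$ has no invariants. It remains to show that $M^1H^r_{nt}(Y)=0$.

Let $\epsilon$ be the standard character of $\mu_d$, and let $U\subset Y$ be the preimage of $V$. Since the multiplicities lie strictly between $0$ and $d$, the formulas of Esnault and Viehweg \cite[lemma 1.2]{arapura} give
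$$H^{p,q}(Y)_\epsilon=H^q(\Omega_R^p(\log\Delta)\otimes L^{-1})=Gr_F^pH^{p+q}(U,\C)_\epsilon .$$
This vanishes for $p<n$ by lemma~\ref{lemma:van}. It vanishes for $p=n$ and $q>0$, because $U$ is affine. So the $\epsilon$-eigenspace is purely of type $(n,0)$, and it does not meet the complexification of $M^1H^r_{nt}(Y)$. As $d$ is prime, all nontrivial characters are conjugate to $\epsilon$. The argument for (C3) now shows that $M^1H^r_{nt}(Y)=0$.
\end{proof}

\section{Powers}

We return to the setting of theorem~\ref{thm:main}(a). Write $H_t$ for $H_{(t,\ldots,t)}$, where $0\neq t\in\Z/d$. Each of these spaces has dimension $b=\binom{m-2}{n}$. Nothing in this section uses (CM).

\begin{thm}\label{thm:powers}
Let $X$ be as in theorem~\ref{thm:main}{\rm(a)}.
\begin{enumerate}
\item[(a)] If $d$ is an odd prime, or if $d=2$ and $n$ is odd, then the Hodge conjecture holds for all powers of $X$.
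\item[(b)] For any $d$, except possibly when $d=m=6$, it holds for $X^k$ with $k<b$.
\end{enumerate}
\end{thm}

Xu \cite{xu} computed the monodromy of the individual eigenspaces when all of the hyperplanes move. We need the joint monodromy, with a single moving hyperplane.

\begin{lemma}\label{lemma:mon}
Suppose that $m\ge n+3$ and $(d,m)\ne(6,6)$. For $d$ odd, the identity component of the Zariski closure of the monodromy of $\bigoplus\HH_t$ over $B$ is $\prod_{0<t<d/2}SL(H_t)$, acting dually on the $H_{-t}$. For $d$ even there is one more factor, which is $SO(H_{d/2})$ if $n$ is even and $Sp(H_{d/2})$ if $n$ is odd.
\end{lemma}

\begin{proof}
Note that $b\ge3$. The space $B$ is the complement of the hyperplanes $\ell(v)=0$, where $v=D_I$ runs over the vertices of $D_1+\cdots+D_{m-1}$. So $\pi_1(B)$ is generated by meridians. At a general point of such a hyperplane, $Z$ acquires isolated singularities over $v$, with smoothing $z_m^d-\sum_{i\in I}c_iz_i^d=\tau$ and all $c_i\neq0$. They form a single $G$-orbit with stabilizer $\mu_d^{n+1}$. By Pham's theorem, each character of the stabilizer occurs at most once in the vanishing cohomology of a singular point \cite[proposition 3.2]{xu}. Hence each meridian $\gamma$ satisfies $\operatorname{rank}(\gamma-1)\le1$ on each $H_t$.

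We claim that
\begin{equation}\label{eq:twist}
\HH_t\cong\HH_u\otimes\chi,\ \text{ with $\chi$ of rank one, implies } t=u.
\end{equation}
Indeed, a meridian has the eigenvalue $1$ with multiplicity greater than $b/2$ on both $H_t$ and $H_u$. So $\chi$ is trivial. The loop $\ell\mapsto e^{i\theta}\ell$ acts on $H_t$ by the scalar $\zeta^t$, for a fixed primitive $d$th root of unity $\zeta$. This proves the claim.

Let $\Gamma_t$ be the Zariski closure of the monodromy on $H_t$. Its identity component $\Gamma_t^0$ is semisimple \cite[4.2.9]{deligne}. Suppose that $\Gamma_t$ were finite. Then each Galois conjugate of $\HH_t$ would have finite monodromy, so its Hodge decomposition would be flat by the theorem of the fixed part. By lemma~\ref{lemma:irr} it would have a single Hodge type. But by \eqref{eq:range}, there are at least two types whenever $2\le r\le m-2$. If $t$ has order $e$, its conjugates have $r=um/e$ with $0<u<e$ prime to $e$. When $e<m$, the value $u=1$ puts $r$ in this range. When $e=m$, we have $e\ge5$ and $e\ne6$, so we can choose $u\ne1,e-1$. Thus $\Gamma_t^0\neq1$.

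Choose an irreducible $\Gamma_t^0$-submodule $H'\subseteq H_t$ of dimension at least $2$. A meridian $\gamma$ fixes a nonzero vector of $H'$, and it normalizes $\Gamma_t^0$. So $\gamma H'=H'$, and lemma~\ref{lemma:irr} gives $H'=H_t$. A connected semisimple group which acts irreducibly and is normalized by a pseudoreflection is $SL$, $SO$ or $Sp$ in its standard representation \cite[theorems 1.4, 1.5]{katz}. In the last two cases, $\Gamma_t$ preserves a nondegenerate form up to a character. Then $\HH_t\cong\HH_{-t}\otimes\chi$, and $t=d/2$ by \eqref{eq:twist}. For $t=d/2$ the intersection form is preserved, so we get its orthogonal or symplectic group.

By the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{katz}, the factors $SL(H_t)$ are independent unless two of the representations are isomorphic or dual up to a character. This is excluded by \eqref{eq:twist}. The factor for $t=d/2$ is independent of the others, since none of its simple Lie algebra quotients is isomorphic to $\mathfrak{sl}_b$.
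\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:powers}]
Let $H\subset H^n(Z)$ be the rational Hodge structure with complexification $\bigoplus H_t$. By proposition~\ref{prop:strata} and (C2), the conjecture for $X^k$ follows if the Hodge classes in $H^{\otimes j}\subset H^{nj}(Z^j)$ are algebraic for $j\le k$. The projector onto $H_t$ is a linear combination of graphs of elements of $G$. So the duality tensors in $H_t\otimes H_{-t}$ are complex linear combinations of algebraic classes. It is enough to show that the Hodge classes lie in the span of products of these tensors, with the factors taken in any order.

For very general $\ell_m$, the Hodge group $Hg$ of $H$ contains the connected monodromy group \cite{andre}. By the first fundamental theorem of invariant theory, the invariants of the group in lemma~\ref{lemma:mon} are generated by the duality tensors, together with the determinants of the special linear and orthogonal factors. A determinant needs $b$ tensor factors. This proves (b), which is vacuous if $m=n+2$. It also proves (a) for $d=2$ and $n$ odd, since then $m\geq n+3$ and the group is symplectic.

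Now let $d$ be an odd prime. The group $Hg_\C$ lies in $\prod_{0<t<d/2}GL(H_t)$. It contains $\prod SL(H_t)$, by the lemma if $m\ge n+3$, and trivially if $m=n+2$. We will show that it is the whole product, whose invariants are generated by the duality tensors alone.

Otherwise $Hg$ acts trivially on a line $\bigotimes_t(\det H_t)^{\otimes\nu_t}$, with the integers $\nu_t$ not all zero. Since $Hg$ is defined over $\Q$, it also acts trivially on the Galois conjugates of this line. So all of them have Hodge type $(p,q)$ with $p=q$. By lemma~\ref{lemma:hodge}, the type of $\det H_t$ satisfies
$$q-p=(2r-m)\binom{m-3}{n-1},\qquad r=m\langle t/d\rangle .$$
Therefore
$$\sum_{0<t<d/2}\nu_t\left(\langle ut/d\rangle-\tfrac12\right)=0\qquad\text{for all }u\in(\Z/d)^* .$$
Multiply by $\psi(u)$, for an odd Dirichlet character $\psi$ modulo $d$, and sum over $u$. This gives $B_{1,\psi}\sum\nu_t\bar\psi(t)=0$. The Bernoulli number $B_{1,\psi}$ is nonzero, because $\psi$ is odd and primitive. The odd characters restrict to a basis of the functions on $\{t\mid 0<t<d/2\}$. So every $\nu_t$ is zero, which is a contradiction.
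\end{proof}

\begin{remark}
For the other values of $d$ in lemma~\ref{lemma:mon}, any further Hodge classes on powers of $X$ are built from the determinants $\det H_t$. For very general arrangements with $m\le n+3$, these are algebraic by \cite{oai2}. We have not been able to prove this for larger $m$.
\end{remark}

\end{document}
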